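# Bose-Einstein condensation of an interacting gas with fixed total momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a repulsive Bose gas in a periodic cube below the critical temperature, with fixed particle number $N$ and fixed total momentum of arbitrary direction. In the Gross-Pitaevskii limit, hard spheres included, we prove that the free energy is given up to $o(N)$ by the minimum of a two-fluid functional. Its minimizers determine the macroscopic occupation numbers. For momentum along a box axis, at weak coupling or low temperature, we find the exact threshold of condensate fragmentation. We also prove that fragmentation survives up to a coupling exponentially large in $(T_c/T)^{3/2}$, and no further. An interacting fragmented condensate populates infinitely many levels. For the ideal gas with oblique momentum, the condensate fractions can remain random as $N\to\infty$, with uniform distribution on a polytope.

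## I. Introduction

Bose-Einstein condensation (BEC) of an ideal gas at fixed particle number is well understood, including its fluctuations [1] and large deviations [2]. A periodic box also conserves the total momentum, whose role has been discussed in connection with persistent currents [3] and equivalence of ensembles [4].

Plyashechnik, Sokolik, and Lozovik [5] treated the ideal gas with both quantities fixed by the saddle point method. For dimensionless momentum $Q\le N/2$ along an axis, they found that the condensate splits between two levels above $Q_0=\frac N2(T/T_c)^{3/2}$. Since exchange energy opposes fragmentation [6], they also compared two mean-field trial states. This gave the estimate that fragmentation at $Q=N/2$ is favorable when $2Na_s/\pi L<(T_c/T)^{3/2}$, where $a_s$ is the scattering length and $L$ the box size.

The regime of fixed $Na_s/L$ is the Gross-Pitaevskii (GP) limit. The closest rigorous result there is by Deuchert and Seiringer [7], who built on Ref. [8] to find the free energy and prove BEC with unconstrained momentum. Finer statistics are known for weakly interacting grand canonical states [9]. Moving and rotating gases have been treated rigorously at zero temperature [10–12], and GP minimizers at fixed momentum have been studied as travelling waves [13]. To our knowledge, the interacting gas at fixed macroscopic momentum and $T\sim T_c$ has not been solved.

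Here we solve it to order $N$ for all $0<T<T_c$, all couplings, and all directions of momentum. The condensed phases of Ref. [5] follow as a special case, and its interaction criterion is replaced by a logarithmic one.

Section II states the main result, and Sec. III proves matching bounds on the partition function. Section IV derives the phase diagram, Sec. V treats occupation numbers, and Sec. VI returns to the unconstrained ensemble. Conclusions are in Sec. VII, and three appendices supply auxiliary estimates.

## II. Model and analytical methods

We measure lengths in units of $L/2\pi$ and energies in units of $(2\pi\hbar/L)^2/2m$. The box is then a torus of side $2\pi$, momenta are $k\in\mathbb Z^3$, and the temperature is $R=1/\beta$. The Hamiltonian is

$$H=-\sum_j\Delta_j+\sum_{i<j}V_a(x_i-x_j),\qquad V_a(x)=a^{-2}V(|x|/a).\tag{1}$$

Here $V\ge0$ has unit scattering length and is either bounded with compact support or a hard sphere. The scattering solution, $\Delta f=\frac12V_af$, equals $1-a/|x|$ outside the range of $V_a$. It satisfies $0\le f\le1$ and $0\le|x|^2f'\le a$.

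Let $\Pi$ project onto $N$ bosons with total momentum $Q\in\mathbb Z^3$, and put $Z=\mathrm{Tr}\,\Pi e^{-\beta H}=e^{-\beta F}$. We take $N\to\infty$ with $Q/N\to q\in\mathbb R^3$ at fixed

$$t=\Big(\frac T{T_c}\Big)^{3/2}=\frac{\zeta(\frac32)(\pi R)^{3/2}}N\in(0,1),\qquad g=\frac{Na}{\pi^2}=\frac{2Na_s}{\pi L}\ge0 .\tag{2}$$

The value $g=0$ means the ideal gas. We write $n=1-t$ and $F_0=-\zeta(\frac52)\pi^{3/2}R^{5/2}$.

An overbar denotes the torus average, and norms refer to this average. For $u=\sum u_ke^{ik\cdot x}$, we thus have $\|u\|^2=\sum|u_k|^2$, and we set $P(u)=\sum k|u_k|^2$. Define the two-fluid functional

$$\mathcal E(u)=\|\nabla u\|^2+\frac g2\big\||u|^2-n\big\|^2+\frac{|q-P(u)|^2}{t},\qquad\|u\|^2=n.\tag{3}$$

The last term is the kinetic energy of the thermal cloud, which carries the momentum not taken by the condensate. By compact Sobolev embedding, the minimum $e(q)$ is attained on a set $\mathcal M$ that is compact in $L^2$.

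**Main result.** *For every $t\in(0,1)$, $g\ge0$, and $q$,*

$$F=F_0+N\Big[\frac g2(2-n^2)+e(q)\Big]+o(N).\tag{4}$$

*For every finite set $S$ of levels, the occupation numbers $N_k$ in the state $\Pi e^{-\beta H}/Z$ satisfy*

$$\min_{u\in\mathcal M}\sum_{k\in S}\Big|\frac{N_k}N-|u_k|^2\Big|\to0\quad\text{in probability.}\tag{5}$$

We use three standard facts.

i) The Golden-Thompson inequality $\mathrm{Tr}\,e^{-X-Y}\le\mathrm{Tr}\,e^{-X}e^{-Y}$.

ii) Let $z_k$ be independent complex Gaussians with $\mathbb E|z_k|^2=1$. An ideal thermal state with mean occupations $\nu_k$ is the average of coherent states with amplitudes $\sqrt{\nu_k}z_k$. In a coherent state with amplitudes $\sqrt N\varphi_k$, the positions form a Poisson process of intensity $N|\varphi(x)|^2/(2\pi)^3$ (see Ref. [16]).

iii) An $\ell$-Lipschitz real function $Y$ of the $z_k$ obeys $\log\mathbb Ee^{\lambda(Y-\mathbb EY)}\le\lambda^2\ell^2/2$ for real $\lambda$ [17].

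The softening of the potential comes from Refs. [14,15]. Coherent states for the low levels and the Jastrow trial factor are used as in Refs. [7,8]. Our additions are the treatment of the exact momentum constraint and the reduction of the interaction estimate to facts ii) and iii).

Since $\beta N\sim N^{1/3}$, any fixed power of $N$ multiplying $Z$ is negligible in Eq. (4).

## III. Calculation of partition function

### A. Upper bound

For later use we add to $H$ a term $NG$, where $G$ is a continuous function of $(N_k/N)_{k\in S}$. The resulting partition function is $Z_G=e^{-\beta F_G}$, and $G(u)$ denotes the value of $G$ at $(|u_k|^2)_{k\in S}$.

Fix $A\ge2$ and $K\ge8A$, with $S$ inside the ball $|k|\le K$. We send first $N$, then $K$, then $A$ to infinity. The $o(\cdot)$ terms may depend on $A$ and $K$, but the constants $C$ do not.

*Step 1: softening the potential.* Put $r=N^{-1/2}$ and $s=2\pi/\lceil N^{3/8}\rceil$. Let $U$ be constant on the shell $r/2\le|x|\le r$ and zero elsewhere, with $\int U\,dx=4\pi$.

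Divide the torus into cubes $\alpha$ of side $s$. Let $\alpha^\circ$ be the part of $\alpha$ farther than $r$ from its boundary. If $\alpha$ contains exactly two particles $x,y$, set

$$W_\alpha=(1-1/A)^2\,a\,U(x-y)\,[1_{\alpha^\circ}(x)+1_{\alpha^\circ}(y)],$$

and otherwise set $W_\alpha=0$. Appendix B proves that $W=\sum_\alpha W_\alpha$ satisfies

$$H\ge H'+W-o(N),\qquad H'=\sum_k\omega_kN_k,\tag{6}$$

where $\omega_k=k^2$ for $|k|\le1/s$ and $\omega_k\ge k^2/A$ for all $k$.

Average Eq. (6) over translations of the grid. The averaged $W$ commutes with $\Pi$, so the min-max principle and fact i) apply inside the momentum sector. By Jensen's inequality we can then take the average out of the exponential. Since $\Pi e^{-\beta(H'+NG)}$ is translation invariant, every grid gives the same trace, and

$$Z_G\le e^{o(\beta N)}\,\mathrm{Tr}\big[\Pi e^{-\beta(H'+NG)}e^{-\beta W}\big].\tag{7}$$

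*Step 2: removing the constraints.* Fix the occupations $m=(m_k)_{|k|\le K}$ of the low levels. There are polynomially many choices. Let $u$ be supported on these levels with $|u_k|^2=m_k/N$.

Choose a rapidity $|v|\le A$ and a chemical potential $|\mu|\le A$ that attain the maximum in

$$\mathcal K_A(u)=\|\nabla u\|^2+\max_{v,\mu}\big\{2v\cdot(q-P(u))-tv^2+\mu(n-\|u\|^2)\big\}.\tag{8}$$

They depend only on $m$. Allowing this dependence is essential, because $e(q)$ need not be convex.

For $|k|>K$ put $\epsilon_k=\omega_k-2v\cdot k-\mu$ and $\nu_k=(e^{\beta\epsilon_k}-1)^{-1}$. For large $N$ we have $\epsilon_k\ge\max(K^2/2,\,k^2/2A)$, so

$$\nu_k\le 2R/K^2.\tag{9}$$

On the range of $\Pi$ with the given $m$,

$$H'=N\|\nabla u\|^2+\sum_{|k|>K}\epsilon_kN_k+2v\cdot(Q-NP(u))+\mu N(1-\|u\|^2).$$

We insert this identity and drop the constraints on the high levels. All operators involved are diagonal in the occupation basis, so Eq. (A1) gives the following inequality on Fock space:

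$$\Pi e^{-\beta(H'+NG)}\le\sum_m e^{-\beta[F_0+N\mathcal K_A(u)+NG(u)-o(N)]}\;|m\rangle\langle m|\otimes\varrho_m.\tag{10}$$

Here $\varrho_m$ is the normalized thermal state with occupations $\nu_k$.

A coherent state of amplitude $\sqrt{m_k}$, averaged over its phase, is a Poisson mixture of number states. It contains $|m_k\rangle$ with weight at least $1/(e\sqrt N)$. Up to a power of $N$, we may therefore bound $|m\rangle\langle m|$ by the phase average of the coherent states $\sqrt Nu$.

By fact ii), it remains to estimate $\mathbb Ee^{-\beta W}$, uniformly in $u$, for the Poisson process generated by the random field

$$\varphi(x)=u(x)+N^{-1/2}\sum_{|k|>K}\sqrt{\nu_k}\,z_ke^{ik\cdot x}.$$

*Step 3: the Poisson average.* Given $\varphi$, the variables $W_\alpha$ are independent, and $0\le\beta W_\alpha\le C\beta a/r^3=O(N^{-1/6})$. Using $e^{-x}\le1-x+x^2$ in each cube gives

$$\mathbb E[e^{-\beta W}|\varphi]\le\exp\{-(1-o(1))\,\beta\,\mathbb E[W|\varphi]\}.$$

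Let $I_\alpha=N\int_\alpha|\varphi|^2dx/(2\pi)^3$ and $g_A=\frac g2(1-1/A)^2$. The Poisson law yields

$$\mathbb E[W_\alpha|\varphi]=Ng_Ae^{-I_\alpha}\int_{\alpha^\circ}\frac{dy}{(2\pi)^3}\int\frac{dx}{4\pi}\,U(x)\,|\varphi(y)|^2|\varphi(y+x)|^2 .$$

Replace $|\varphi|^2$ by $\theta(\varphi)=\min(|\varphi|^2,A)$ in the double integral, and use $e^{-I_\alpha}\ge1-I_\alpha$. The boundary layers fill a fraction at most $6r/s$ of the torus, and $\sum I_\alpha=N\|\varphi\|^2$. Hence

$$\mathbb E[W|\varphi]\ge Ng_A\big[Y(\varphi)-CA^2\big(r/s+Ns^3\|\varphi\|^2\big)\big],\tag{11}$$

where

$$Y(\varphi)=\int\frac{dx}{4\pi}\,U(x)\;\overline{\theta(\varphi)\,\theta(\varphi(\cdot+x))}\le A^2 .$$

Both $r/s$ and $Ns^3$ are $O(N^{-1/8})$. Thus, for some $\delta_N\to0$,

$$\mathbb E[e^{-\beta W}|\varphi]\le\exp\{-\beta N[g_AY(\varphi)-\delta_N(1+\|\varphi\|^2)]\}.$$

*Step 4: the Gaussian average.* Separate the two terms in the exponent by the Cauchy-Schwarz inequality. The second is negligible, because $\|u\|\le1$ and

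$$\prod_k(1-2\delta_N\beta\nu_k)^{-1}=e^{o(\beta N)}$$

by Eqs. (9) and (A2).

The function $Y$ is $4A^{3/2}$-Lipschitz in $\varphi\in L^2$. By Eq. (9), its squared Lipschitz constant in the variables $z_k$ is at most $32A^3R/(NK^2)$. Fact iii) therefore gives

$$\mathbb Ee^{-\beta W}\le\exp\{-\beta N[g_A\,\mathbb EY-Cg^2A^3/K^2-o(1)]\}.\tag{12}$$

Next, $|Y-\overline{\theta(\varphi)^2}|\le2A^{3/2}r\|\nabla\varphi\|$, and the mean of the right side is $O(r\sqrt R)=o(1)$ by Eq. (A2). At each point, $\varphi-u$ is a complex Gaussian of variance $t+o(1)$. Consequently $\mathbb EY=Y_A(u)+o(1)$, where

$$Y_A(u)=\mathbb E\,\overline{\theta(u+\sqrt t\,z)^2}$$

and $z$ is a single standard complex Gaussian.

*Step 5: removing the cutoffs.* Combining Eqs. (7), (10), and (12), and letting $K\to\infty$, we obtain

$$\liminf\frac{F_G-F_0}N\ge\inf_{\|u\|\le1}\big[\mathcal K_A(u)+g_AY_A(u)+G(u)\big].$$

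These functionals increase with $A$, are weakly lower semicontinuous in $H^1$, and are at least $\|\nabla u\|^2-\max|G|$. Approximate minimizers therefore have a weak limit point as $A\to\infty$, and the infima converge to the minimum of the limiting functional.

That functional is infinite unless $\|u\|^2=n$. In that case

$$\mathcal K_A\to\|\nabla u\|^2+|q-P(u)|^2/t,\qquad Y_A\to\overline{|u|^4}+4nt+2t^2.$$

Since $n^2+4nt+2t^2=2-n^2$, we conclude that

$$\liminf\frac{F_G-F_0}N\ge\frac g2(2-n^2)+\min_{\|u\|^2=n}[\mathcal E(u)+G(u)].\tag{13}$$

### B. Lower bound

We now construct trial states with exactly the prescribed $N$ and $Q$. Fix a trigonometric polynomial $w$ with $\|w\|=1$ and frequencies $|k|\le K$. Fix a small $\delta>0$, and put $n'=n-\delta$, $N_c=\lfloor n'N\rfloor$, and $N_h=N-N_c$. Constants in this subsection may depend on $K$.

*The condensate.* Let $\hat\psi_<(x)=\sum_{|k|\le K}a_ke^{ik\cdot x}$ and $H_<=\sum_{|k|\le K}k^2N_k$. The operator

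$$H_c=H_<+\frac g{2N}\overline{\hat\psi_<^{\dagger2}\hat\psi_<^2}$$

is nonnegative and conserves momentum. By Chebyshev's inequality, the sectors with $|Q_c-N_cP(w)|\le N^{2/3}$ carry weight $1-o(1)$ in the state $w^{\otimes N_c}$. One of these sectors therefore contains a normalized state $\Psi$ with

$$\langle\Psi,H_c\Psi\rangle\le N\big[n'\|\nabla w\|^2+\tfrac g2n'^2\,\overline{|w|^4}\big]+o(N).\tag{14}$$

*The cloud.* Fix $k_*$ with $|k_*|>K+1$, and reserve the seven levels $k_*$ and $k_*\pm e_i$. Define $v$ by $tv=q-n'P(w)-\delta k_*$. Let $S_0$ be a finite set containing the low levels, the reserved levels, and all $k$ with $|k|\le2|v|$.

Give the levels outside $S_0$ independent occupations with weights $e^{-\beta(k-v)^2N_k}$. By Eq. (A2) and Chebyshev's inequality, their total number $N'$ and momentum $Q'$ satisfy

$$N'=tN+o(N),\qquad Q'=tNv+o(N)$$

on a set of configurations of probability at least $1/2$.

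For each such configuration, $N_*=N-N_c-N'=\delta N+o(N)$ particles remain. They must carry momentum $N_*k_*+d$, with an integer vector $d=o(N)$. Put $|d_i|$ of them on the level $k_*+\mathrm{sgn}(d_i)e_i$ and the rest on $k_*$. Leave the unused levels of $S_0$ empty.

This produces orthonormal states $\Phi=\Psi\otimes|\{N_k\}\rangle$ in the range of $\Pi$. Their kinetic energy outside the low levels is

$$E_h=\sum_{k\notin S_0}(k-v)^2N_k+tv^2N+O(\delta N)+o(N).\tag{15}$$

*Correlation functions.* Let $\rho_j$ be the $j$-particle density relative to the normalized measure. In an occupation number state with $N_h$ particles, expanding the field operators gives $\rho_j\le j!N_h^j$. On states with at most $N$ particles, $\hat\psi_<(x)$ is bounded by $C\sqrt N$. Hence $\rho_j\le CN^j$ in $\Phi$ for $j\le3$.

More precisely, $\rho_2$ consists of a low-level term, a high-level term, and four mixed terms. Each mixed term is at most $N_cN_h$ in modulus, because $\Psi$ has definite momentum. The low-level term is a trigonometric polynomial of bounded degree in $x-y$. Thus

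$$\rho_2(x,y)\le\big\langle\overline{\hat\psi_<^{\dagger2}\hat\psi_<^2}\big\rangle_\Psi+4N_cN_h+2N_h^2+CN^2|x-y|.\tag{16}$$

*Short-range correlations.* Let $b=N^{-3/4}$, $f_b=\min(f/f(b),1)$, and $J=\prod_{i<j}f_b(x_i-x_j)$. For $g=0$ take $J=1$. Then $0\le J\le1$, $J$ commutes with $\Pi$, and

$$\langle1-J^2\rangle_\Phi\le CN^2b^3=o(1).$$

Integration by parts gives

$$\langle J\Phi,HJ\Phi\rangle=\mathrm{Re}\langle J^2\Phi,(E_h+H_<)\Phi\rangle+\Big\langle|\nabla J|^2+J^2\sum_{i<j}V_a\Big\rangle_\Phi .$$

Since $H_<\le K^2N$, the first term equals $E_h\|J\Phi\|^2+\langle H_<\rangle_\Psi+o(N)$.

The function averaged in the second term is bounded by a two-body part and a three-body part. The two-body potential $2|\nabla f_b|^2+V_af_b^2$ has range $b$ and integral $8\pi a/f(b)$. The three-body part contributes at most $CN^3(\int|\nabla f_b|\,dx)^2\le CN^3a^2b^2=o(1)$. With Eq. (16) we obtain, uniformly in $\Phi$,

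$$E_\Phi\equiv\frac{\langle J\Phi,HJ\Phi\rangle}{\|J\Phi\|^2}\le E_h+\langle H_c\rangle_\Psi+\frac gN(2N_cN_h+N_h^2)+o(N).\tag{17}$$

Since $J^2\le1$, Jensen's inequality gives

$$Z\ge\sum_\Phi\langle J\Phi,e^{-\beta H}J\Phi\rangle\ge(1-o(1))\sum_\Phi e^{-\beta E_\Phi}.$$

By Eq. (A1), the weights of the selected cloud configurations sum to at least $\frac12e^{-\beta[F_0+o(N)]}$. Inserting Eqs. (14), (15), and (17), and letting $\delta\to0$, we find

$$\limsup\frac{F-F_0}N\le\frac g2(2-n^2)+\mathcal E(\sqrt n\,w).$$

Trigonometric polynomials are dense in $H^1$. Together with Eq. (13) at $G=0$, this proves Eq. (4).

## IV. Thermodynamics

### A. Free energy

Write $u=\sqrt n\,w$, $\gamma=gn$, $P=P(w)$, and

$$E(w)=\|\nabla w\|^2+\frac\gamma2\big\||w|^2-1\big\|^2.$$

The functional (3) then takes two equivalent forms:

$$\mathcal E=\frac{q^2}t+nD(w),\qquad D(w)=E(w)-\frac2t\,q\cdot P+\frac ntP^2,\tag{18}$$

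$$\mathcal E=q^2+n\Big[E(w)-P^2+\frac{|q-P|^2}t\Big].\tag{19}$$

The bracket in Eq. (19) is invariant under the boost $w\to e^{ik\cdot x}w$, $q\to q+k$. Using reflections as well, it suffices to consider $q\in[0,\frac12]^3$. There the constant function, for which $D=0$, has the lowest energy among plane waves.

Since $k_i^2\ge|k_i|$ for integers,

$$D\ge\sum_i\Big(|P_i|-\frac2tq_iP_i+\frac ntP_i^2\Big).\tag{20}$$

The right side is minimal exactly at $nP_i=p_i\equiv\max(q_i-t/2,0)$. For $g=0$, equality at this point holds precisely when $w$ is supported on $k_i\in\{0,1\}$. Therefore

$$e(q)\big|_{g=0}=\frac1t\sum_i(q_i^2-p_i^2).\tag{21}$$

Along an axis this proves Eqs. (39) and (41) of Ref. [5].

### B. Fragmentation of the condensate

We call the condensate *unfragmented* if every minimizer is a plane wave, and *fragmented* if none is. In the latter case, Eq. (5) and compactness of $\mathcal M$ show that at least two levels are simultaneously macroscopically occupied with probability tending to one.

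The following five statements hold with universal constants $0<\kappa_1<1<\kappa_2$.

**1)** *If all $q_i\le t/2$, only constants minimize, for any $g$.*

By Eq. (20), $D\le0$ forces $P=0$. Then $D=E(w)$, so $\nabla w=0$.

**2)** *If $2q\cdot k>t|k|\sqrt{k^2+2gn}$ for some $k\in\mathbb Z^3$, the condensate is fragmented.*

Take $w\propto1+b_+e^{ik\cdot x}+b_-e^{-ik\cdot x}$ with small real $b_\pm$. To second order,

$$D=k^2(b_+^2+b_-^2)+\gamma(b_++b_-)^2-\tfrac2t\,q\cdot k\,(b_+^2-b_-^2).$$

The determinant of this form is $k^4+2\gamma k^2-(2q\cdot k/t)^2<0$, so $\min D<0$. This is the Landau instability [18].

**3)** *Let $q=(q_1,0,0)$ and $gt(1+2gn)^3\le\kappa_1$. The condensate is unfragmented for $q_1\le Q_\mathrm{f}/N$ and fragmented for $Q_\mathrm{f}/N<q_1\le\frac12$, where*

$$Q_\mathrm{f}=\frac N2\Big(\frac T{T_c}\Big)^{3/2}\sqrt{1+\frac{4Na_s}{\pi L}\Big[1-\Big(\frac T{T_c}\Big)^{3/2}\Big]}.\tag{22}$$

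Put $c=\sqrt{1+2\gamma}$, so that $Q_\mathrm{f}/N=tc/2$. This is below $\frac12$ because $gt<1$. Fragmentation above the threshold is statement 2 with $k=e_1$.

Now let $q_1\le tc/2$, and suppose that $D(w)\le0$ with $X=\|\nabla w\|^2>0$. Equation (18) gives $P_1\ge X/c$.

Choose the phase so that $w=\sqrt{1-\sigma}+\chi$, where $\chi=\chi_1+i\chi_2$ has zero mean and $\sigma=\|\chi\|^2\le X$. Then $P_1=2\overline{\chi_1\partial_1\chi_2}$, and

$$\big\||w|^2-1\big\|^2\ge4\|\chi_1\|^2-4X^2-4\big|\overline{\chi_1|\chi|^2}\big|.$$

Completing the square, we find

$$D\ge B-2\gamma X^2-2\gamma\big|\overline{\chi_1|\chi|^2}\big|+\frac{nX^2}{tc^2},\tag{23}$$

$$B=\big(\|\nabla\chi_1\|^2-\|\chi_1\|^2\big)+\|c\chi_1-\partial_1\chi_2\|^2+\|\nabla_\perp\chi_2\|^2 .$$

Let $\chi'$ be the part of $\chi$ with $k^2\ge2$. The three nonnegative terms of $B$ give $\|\chi_1'\|\le\sqrt B$ and $\|\chi_2'\|\le\|\nabla\chi_2'\|\le3c\sqrt B$.

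Three unit lattice vectors never sum to zero, so every nonzero term of the cubic average contains a factor from $\chi'$. The Hölder and Sobolev inequalities therefore bound this average by $Cc\sqrt B\,X$. Minimizing Eq. (23) over $\sqrt B$ gives

$$D\ge X^2\Big(\frac n{tc^2}-2\gamma-C\gamma^2c^2\Big)\ge\frac{nX^2}{tc^2}\,(1-C'gtc^6).$$

This is positive when $\kappa_1$ is small, a contradiction.

**4)** *If $t\log(2+gn)\le\kappa_1$, the condensate is fragmented at $q=(\frac12,0,0)$.*

We use a pair of vortex lines, following Feynman's idea [18]. With $\ell=(2+\gamma)^{-1/2}$, set

$$\Xi=\cos\frac{x_1}2+i\sin\frac{x_1}2\,\sin x_2,\qquad \xi=\frac{\Xi}{\max(|\Xi|,\ell)},\qquad w=\frac{e^{ix_1/2}\,\xi}{\|\xi\|}.$$

The function $w$ is periodic, and $\|\xi\|^2\ge\|\Xi\|^2=3/4$. Reflecting either $x_1$ or $x_2$ conjugates $\xi$. Its mean current therefore vanishes, and $P=e_1/2$.

The zeros of $\Xi$ are two nondegenerate lines, so $|\Xi|$ is comparable to the distance from them. Thus $|\xi|=1$ outside a volume $C\ell^2$, and $|\nabla\xi|\le C/\max(|\Xi|,\ell)$. Integration gives $E(w)\le C\log(2+\gamma)$. Hence

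$$D\le C\log(2+\gamma)-\frac1{4t}<0$$

for small $\kappa_1$.

**5)** *If $t\log(2+gn)\ge\kappa_2$, the condensate is unfragmented at every momentum.*

Let $w$ be a minimizer, and boost it together with $q$ so that $|P_i|\le\frac12$. Since $E\ge P^2$, comparison with the best plane wave in Eq. (19) gives $|q-P|^2\le3/4$. Hence $|q|\le\sqrt3$.

Appendix C proves that $|P|\le CE(w)/\log(2+\gamma)$. Therefore

$$0\ge D(w)\ge E(w)\Big[1-\frac{2\sqrt3\,C}{t\log(2+\gamma)}\Big].$$

For large $\kappa_2$ this forces $E(w)=0$, so the boosted minimizer is constant.

We can now compare with the estimates of Ref. [5]. At weak coupling, Eq. (22) gives $Q_\mathrm{f}-Q_0\approx Ngtn/2$, half the shift implied by their Eq. (46). At low temperature, statements 4 and 5 show that the coupling needed to eliminate fragmentation satisfies

$$\kappa_1\,(T_c/T)^{3/2}\le\log(2+gn)\le\kappa_2\,(T_c/T)^{3/2}.\tag{24}$$

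It is exponentially larger than the value $g=(T_c/T)^{3/2}$ that follows from their Eq. (47).

## V. Distributions of occupation numbers

### A. Interacting gas

Let $\Delta$ be the left side of Eq. (5), regarded as a function of the occupation fractions, and take $G=-\delta\Delta$ with $\delta>0$. The Gibbs variational principle gives $F_G\le F-N\delta\langle\Delta\rangle$. If $u_\delta$ minimizes $\mathcal E-\delta\Delta$, then Eqs. (4) and (13) imply

$$\delta\limsup\langle\Delta\rangle\le e(q)-\mathcal E(u_\delta)+\delta\Delta(u_\delta)\le\delta\Delta(u_\delta).$$

As $\delta\to0$, the functions $u_\delta$ form a minimizing family for $\mathcal E$. Compactness gives $\Delta(u_\delta)\to0$, which proves Eq. (5).

No condensate escapes to a level $k_N$ with $|k_N|\to\infty$. Indeed, subtracting $N_{k_N}$ from $H$ lowers a single $\epsilon_k$ by one. This leaves all estimates of Sec. III A valid up to constants. The variational principle and Eq. (4) then give $\langle N_{k_N}\rangle=o(N)$.

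*For $g>0$, every minimizer other than a plane wave populates infinitely many levels.* A minimizer solves

$$-\nabla^2u+2iv\cdot\nabla u+g|u|^2u=\lambda u,\qquad v=(q-P(u))/t.$$

Suppose its Fourier support is finite and contains at least two points. Let $k_+$ and $k_-$ be its extreme points in a generic direction. At the frequency $2k_+-k_-$, the cubic term has coefficient $gu_{k_+}^2u_{k_-}^*\ne0$, while all other terms vanish. This is a contradiction.

### B. Ideal gas with oblique momentum

Let $g=0$, and suppose that exactly $m$ components of $q\in[0,\frac12]^3$ exceed $t/2$. By Sec. IV A, the condensate occupies the $2^m$ levels $\mathcal C=\{0,1\}^m$ spanned by these directions. Equation (5) confines the limiting fractions $x_k=N_k/N$ to the polytope

$$\mathcal P=\Big\{x_k\ge0:\ \sum_{k\in\mathcal C}x_k=n,\quad\sum_{k\in\mathcal C}k_ix_k=p_i\Big\}.\tag{25}$$

Its dimension is $2^m-m-1$, because it contains a strictly positive point of product form.

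*The fractions $(N_k/N)_{k\in\mathcal C}$ converge in distribution to the uniform measure on $\mathcal P$.*

To prove this, condition on all occupations outside $\mathcal C$. This fixes the number and momentum in $\mathcal C$. Since $k^2=\sum_ik_i$ on $\mathcal C$, it also fixes the energy, so all admissible configurations are equally likely.

The constraints express $N_0$ and the $N_{e_i}$ through the remaining occupations with integer coefficients. The remaining occupations are thus uniform on the integer points of a polytope. By Eq. (5), its defining inequalities, divided by $N$, converge in probability to those of $\mathcal P$. Convergence of Riemann sums completes the proof.

For $m\le1$ the polytope is a point, in agreement with Ref. [5]. For $m=2$, the fraction $N_{e_1+e_2}/N$ becomes uniform on $[0,\min(p_1,p_2)]$. All four condensate levels then have standard deviation

$$\sigma(N_k)=\frac{N\min(p_1,p_2)}{\sqrt{12}}+o(N).\tag{26}$$

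The narrow Gaussian distributions found along an axis therefore do not extend to these directions.

## VI. Effect of momentum fixation

Equation (4) holds along every convergent sequence $Q/N$, and $e(q)$ is continuous. The error is therefore uniform over the polynomially many sectors with $|Q_i|\le N/2$.

Galilean boosts [3,4] give $Z_{Q+Nk}=e^{-\beta(Nk^2+2k\cdot Q)}Z_Q$. For these sectors, the sum of the prefactors over $k$ is bounded. Since $\min e=e(0)=0$, the unconstrained free energy is

$$F_0+\frac g2(2-n^2)N+o(N).$$

This recovers the condensed-phase formula of Ref. [7], without its explicit error rate.

The probability of momentum $Q$ in the ordinary canonical ensemble is consequently

$$p(Q)=\exp\{-\beta N[e(q)+o(1)]\}.\tag{27}$$

For $|q_i|\le t/2$ we have $e(q)=q^2/t$ at every $g$. On this exponential scale the distribution is Maxwellian with the mass of the thermal cloud alone, whatever the coupling.

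## VII. Conclusions

We have proved that the functional (3) gives the free energy and the macroscopic occupations of a repulsive Bose gas at fixed total momentum. It yields the exact threshold (22) and the two-sided criterion (24) for the disappearance of fragmentation. For the ideal gas it leads to the uniform law on the polytope (25).

The results concern the GP limit at fixed $0<T/T_c<1$. We have not evaluated $\kappa_1$ and $\kappa_2$ or studied fluctuations smaller than order $N$. As in Ref. [5], fragmentation refers to the translation-invariant ensemble, and perturbations that break this symmetry may remove it [19].

## Appendix A: Sums over the thermal cloud

Let $v$ and $\mu$ be bounded, and let all sums run outside a fixed finite set containing $0$. Assume $\epsilon_k\ge c_0k^2$ with $c_0>0$, and $\epsilon_k=k^2-2v\cdot k-\mu$ for $|k|\le1/s$. Then, uniformly in $v$ and $\mu$,

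$$R\sum\log(1-e^{-\beta\epsilon_k})=F_0-(\mu+v^2)tN+o(N),\tag{A1}$$

$$\sum\nu_k=tN+o(N),\qquad\sum k\nu_k=tNv+o(N),\qquad\sum k^2\nu_k(1+\nu_k)=O(NR).\tag{A2}$$

The last estimate follows from

$$\nu_k(1+\nu_k)\le CR^2|k|^{-4}e^{-c_0k^2/2R}.\tag{A3}$$

Levels with $|k|>1/s$ are negligible, because $1/(s^2R)\sim N^{1/12}$.

For the other estimates, first take $\epsilon_k=(k-v)^2+1$ on all of $\mathbb Z^3$. Uniformly in $\tau>0$,

$$\sum_ke^{-\tau(k-v)^2}=(\pi/\tau)^{3/2}+O(1),\qquad\sum_k(k-v)e^{-\tau(k-v)^2}=O(1).$$

This follows from Poisson summation for $\tau\le1$ and is immediate for $\tau>1$.

Expand the logarithm and $\nu_k$ in powers of $e^{-\beta\epsilon_k}$, and apply these formulas at $\tau=\beta j$. Use also

$$\sum_j\frac{e^{-\beta j}}{j^{5/2}}=\zeta(\tfrac52)-\beta\zeta(\tfrac32)+O(\beta^{3/2}),\qquad \sum_j\frac{e^{-\beta j}}{j^{3/2}}=\zeta(\tfrac32)+O(\beta^{1/2}).$$

This proves the claims at $\mu=-v^2-1$, with errors $O(R\log R)$. Removing finitely many levels has an effect of the same order.

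Finally, $\partial_\mu\nu_k=\beta\nu_k(1+\nu_k)$. By Eq. (A3), a bounded change of $\mu$ changes $\sum\nu_k$ and $\sum k\nu_k$ by $O(R\log R)$. Integrating $-\sum\nu_k$ over $\mu$ gives Eq. (A1).

## Appendix B: Softening of the potential

We prove Eq. (6) by a variant of the generalized Dyson lemma [15]. All integrals here use Lebesgue measure.

Let $0\le\eta\le1$ be smooth, compactly supported, and equal to one on the unit ball. Split a one-particle function as $\psi=\psi_l+\psi_h$, where $\psi_l$ has Fourier coefficients $\eta(sk)\psi_k$. Consider centers $y$, at most one per cube, each lying in the corresponding $\alpha^\circ$. The balls of radius $r$ around them are disjoint.

Along a ray from $y$, and for $r/2\le\rho\le r$, the scattering equation gives

$$a\psi(\rho)=\int_0^\rho\big(f'\psi'+\tfrac12V_af\psi\big)x^2dx,\qquad\int_0^\rho\big(f'^2+\tfrac12V_af^2\big)x^2dx\le a .$$

For hard spheres, the integrals start at $a$, where $\psi$ vanishes.

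Let $M_y$ be the supremum of $|\nabla\psi_l|$ in the ball, and let $\mathcal D=\int_0^r(|\psi_h'|^2+\frac12V_a|\psi|^2)x^2dx$. The Cauchy-Schwarz inequality and $x^2f'\le a$ imply $a|\psi(\rho)|\le\sqrt{a\mathcal D}+arM_y$. Hence

$$\mathcal D\ge(1-1/A)\,a|\psi(\rho)|^2-Aar^2M_y^2.\tag{B1}$$

The convolution kernel that produces $\nabla\psi_l$ is bounded by $Cs^{-4}(1+|x|/s)^{-4}$. Another application of Cauchy-Schwarz gives

$$\sum_yM_y^2\le Cs^{-5}\int\sum_y(1+|x-y|/s)^{-4}|\psi(x)|^2dx\le Cs^{-5}\int|\psi|^2dx.$$

Average Eq. (B1) with the probability weight $U(\rho)\rho^2d\rho$, integrate over directions, and sum over centers. With $\hat p=-i\nabla$, the result is

$$\hat p^2[1-\eta(s\hat p)]^2+\tfrac12\sum_yV_a(x-y)\ge(1-1/A)\,a\sum_yU(x-y)-CAar^2s^{-5}.$$

Multiply this inequality by $1-1/A$ and apply it to each particle $j$. As centers take those $x_i$, $i\ne j$, that lie in some $\alpha^\circ$ and share their cube with no particle except possibly $j$. This choice does not depend on $x_j$.

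Summing over $j$ and discarding the unused nonnegative interactions gives Eq. (6), with

$$\omega_k=k^2-(1-1/A)\,k^2[1-\eta(sk)]^2.$$

The total error is $O(Nar^2s^{-5})=O(N^{7/8})$.

## Appendix C: Energy cost of noninteger momentum

We show that, for $\|w\|=1$ and a universal constant $C$,

$$\mathrm{dist}(P(w),\mathbb Z^3)\le \frac{C\,E(w)}{\log(2+\gamma)}.\tag{C1}$$

The argument is in the spirit of Jacobian estimates in Ginzburg-Landau theory [20]. For bounded $\gamma$, the claim follows from $|P|\le E$. We may therefore assume that $\gamma$ is large and that $\varepsilon=E/\log\gamma\le1$.

*Smoothing.* Put $w'=w/\max(1,|w|)$. Then $\|\nabla w'\|^2\le E$, and both $\|w-w'\|^2$ and $\||w'|-1\|^2$ are at most $2E/\gamma$.

Let $w_\ell$ have Fourier coefficients $\eta(\ell k)w'_k$, so that $|\nabla w_\ell|\le C/\ell$. Since

$$\int_0^\infty\frac{d\ell}{\ell^3}\sum_{|k|>1/\ell}|w'_k|^2\le\frac E2,$$

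some $\ell\in[\gamma^{-1/4},\gamma^{-1/8}]$ satisfies $\|w'-w_\ell\|^2\le4\ell^2\varepsilon$. For this $\ell$ we have $\||w_\ell|-1\|^2\le C\ell^2\varepsilon$. The set $\mathcal B=\{|w_\ell|<3/4\}$ thus has volume at most $C\ell^2\varepsilon$.

*Projection onto the circle.* Let $\tilde w=\Lambda(w_\ell)$, where $\Lambda$ is a fixed smooth map with $\Lambda(z)=z/|z|$ for $|z|\ge1/2$. Then $\|w-\tilde w\|\le C\ell\sqrt\varepsilon$, and

$$|P(w)-P(\tilde w)|\le\|w-\tilde w\|\,(\|\nabla w\|+\|\nabla\tilde w\|)\le C\varepsilon\ell\sqrt{\log\gamma}\le C\varepsilon.$$

*Winding numbers.* The function

$$d(x_2,x_3)=\frac1{2\pi}\int\mathrm{Im}(\tilde w^*\partial_1\tilde w)\,dx_1$$

has mean $P_1(\tilde w)$. It is an integer on every line that avoids $\{|w_\ell|<1/2\}$.

Every other line meets $\mathcal B$ in a segment of length at least $\ell/C$. Such lines form a fraction at most $C\ell\varepsilon<1/2$ of all lines.

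For $j=2,3$, integration by parts gives

$$\partial_jd=\frac1\pi\int\mathrm{Im}(\partial_j\tilde w^*\,\partial_1\tilde w)\,dx_1.$$

The integrand vanishes outside $\mathcal B$, where $\tilde w$ is circle-valued, and is at most $C/\ell^2$ inside. Thus $\|\nabla d\|_{L^1}\le C\varepsilon$, and the Poincaré inequality gives $\|d-P_1(\tilde w)\|_{L^1}\le C\varepsilon$.

Since $d$ is an integer on at least half of the lines, $\mathrm{dist}(P_1(\tilde w),\mathbb Z)\le C\varepsilon$. The same argument applies to the other two components, which proves Eq. (C1).
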